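\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\RAN}{\mathrm{RAN}_t}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{A second moment bound for paths in random Apollonian networks
and $r$-ary subtrees of random $d$-ary recursive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
A random $d$-ary recursive tree grows from a single vertex by repeatedly attaching $d$ offspring to a uniformly chosen leaf. A random Apollonian network grows from a triangle by repeatedly splitting a uniformly chosen bounded face into three. Collevecchio, Mehrabian, and Wormald proved that, for some $\delta<1$ and almost surely for all large $t$, the $r$-ary subtrees of the tree ($r<d$) and the paths of the network have fewer than $t^\delta$ vertices after $t$ steps.

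We give a short elementary proof of both theorems. One application of the Cauchy--Schwarz inequality allows a second moment to be bounded by induction on $t$. No limiting distributions or large deviation estimates are needed, and the explicit exponents improve on the original ones.

\section{Introduction}\label{sec:intro}

This paper concerns two randomly growing graphs. The first is the \emph{random $d$-ary recursive tree} $\Tcal_t$, where $d\ge2$ is a fixed integer. The tree $\Tcal_0$ is a single root $\varrho$, and $\Tcal_{t+1}$ arises from $\Tcal_t$ when a uniformly random leaf (a vertex without offspring) receives $d$ offspring. Drmota's book~\cite{Drmota} gives background on this model. For a fixed integer $r$ with $1\le r<d$, a subtree is \emph{$r$-ary} if none of its vertices has more than $r$ offspring in it. Write $S_t$ for the maximum number of vertices of an $r$-ary subtree of $\Tcal_t$.

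A statement depending on $t$ holds \emph{eventually} if almost surely (a.s.) it fails for only finitely many $t$. Logarithms are to base $e$. Our aim is to reprove two theorems of Collevecchio, Mehrabian, and Wormald~\cite{CMW}, of which this is the first.

\begin{theorem}\label{thm:tree}
For some constant $\delta=\delta(d)<1$, eventually $S_t<t^\delta$.
\end{theorem}

Our proof allows
\[
\delta=1-\frac{1}{2e\,d\cdot d!\,\log d}\,,
\]
which for all $r<d$ is smaller than the exponent given in~\cite{CMW}; see Section~\ref{sec:explicit-tree}.

The second graph is the \emph{random Apollonian network} $\RAN$. At time $0$ it is a triangle in the plane. In every step a uniformly random bounded face is \emph{subdivided}: a new vertex is inserted in it and joined to its three corners. The model is due to Zhou, Yan, and Wang~\cite{ZYW}. For its typical distances see Albenque and Marckert~\cite{AM}, for its degrees and eigenvalues see Frieze and Tsourakakis~\cite{FT}, and for its diameter see Ebrahimzadeh, Farczadi, Gao, Mehrabian, Sato, Wormald, and Zung~\cite{EFG}.

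Write $\Lcal_t$ for the maximum number of vertices of a simple path in $\RAN$. It was conjectured in~\cite{FT} that $\Lcal_t$ is of order $t$ with high probability. This was disproved in~\cite{EFG} by an upper bound of $t/(\log t)^{\Omega(1)}$. Cooper and Frieze~\cite{CF} lowered the bound to $t\exp(-\log^a t)$ for each $a<2/3$, and conjectured that a power of $t$ can be saved. The second theorem of~\cite{CMW} settled their conjecture.

\begin{theorem}\label{thm:path}
For some absolute constant $\delta<1$, eventually $\Lcal_t<t^\delta$.
\end{theorem}

Here our proof allows $\delta=1-2\times10^{-6}$ (Section~\ref{sec:explicit-path}), against $1-4\times10^{-8}$ in~\cite{CMW}.

In the other direction, $\E[\Lcal_t]=\Omega(t^{0.88})$ by~\cite{EFG}. The growth rule matters: Devroye, Holmgren, and Sulzbach~\cite{DHS} showed that a \emph{uniformly} random Apollonian network has a path of linear length with high probability.

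The only earlier proof of the two theorems that we know is that of~\cite{CMW}. It represents the tree through independent Dirichlet vectors, which put random masses on an infinite tree. It then uses three large deviation estimates, each with a union bound over a level of depth $\Theta(\log t)$: one for the mass lost along a ray, one for the smallest mass in the level, and one for passing from masses back to vertex counts.

We keep two ideas from the earlier work. One, from~\cite{EFG}, is that a path misses one of the nine parts of a twice subdivided triangle. The other, used in both~\cite{EFG} and~\cite{CMW}, is that missing a branch costs at least the share of the lightest branch. What is new is that the Cauchy--Schwarz inequality turns this loss, \emph{at the root alone}, into a contraction of second moments. This replaces the Dirichlet representation and all three estimates. The only probabilistic estimate left to prove is that the lightest branch has linear expected size.

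Section~\ref{sec:porous} contains the deterministic inequality. Theorem~\ref{thm:tree} is proved in Section~\ref{sec:tree} and Theorem~\ref{thm:path} in Section~\ref{sec:path}. The constants are evaluated in Section~\ref{sec:explicit}.

\section{Porous subsets of an infinite $d$-ary tree}\label{sec:porous}

Let $\Tcal$ be the infinite tree with root $\varrho$ in which every vertex has $d$ ordered offspring. The \emph{level} of a vertex is its distance from $\varrho$. The \emph{branch} at a vertex consists of that vertex and its descendants, and we regard it as a copy of $\Tcal$. Fix an integer $h\ge1$; only $h=1$ and $h=2$ will be used. Let
\[
m=d^h\qquad\text{and}\qquad c=\frac{m-1}{d-1}
\]
be the numbers of vertices of level $h$ and of level less than $h$, respectively.

\begin{definition}
A set $J\subseteq V(\Tcal)$ is \emph{porous} if, for every $\nu\in V(\Tcal)$, it is disjoint from at least one of the $m$ branches at the descendants of $\nu$ that lie $h$ levels below $\nu$.
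\end{definition}

The name is borrowed from fractal geometry, where holes at every scale likewise force a drop in dimension.

Let $T$ be a finite subtree of $\Tcal$ containing $\varrho$, and let $F(T)$ be the maximum size of a porous subset of $V(T)$. Number the branches at the vertices of level $h$ from $1$ to $m$, and let $T^i$ be the part of $T$ in branch $i$, which may be empty. The following inequality takes over the role of the ``adjusted mass'' of~\cite[Section~2]{CMW}.

\begin{lemma}\label{lem:cs}
If $T$ has $n$ leaves, of which $y_i$ lie in $T^i$, then
\[
F(T)\le c+\Bigg(\Big(n-\min_{1\le i\le m} y_i\Big)\sum_{i:\,y_i>0}\frac{F(T^i)^2}{y_i}\Bigg)^{1/2}.
\]
\end{lemma}

\begin{proof}
A porous set $J\subseteq V(T)$ misses some branch $j$, and its intersection with any branch is porous in that branch. So $|J|\le c+\sum_{i\in I}F(T^i)$, where $I=\{i\ne j: y_i>0\}$. By the Cauchy--Schwarz inequality,
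\[
\Big(\sum_{i\in I}F(T^i)\Big)^2\le\Big(\sum_{i\in I}y_i\Big)\sum_{i\in I}\frac{F(T^i)^2}{y_i}\,,
\]
and $\sum_{i\in I}y_i\le n-y_j\le n-\min_i y_i$.
\end{proof}

The index $j$ may depend on all of $T$ in a complicated way. The lemma is useful because $j$ does not appear in the bound.

\section{Largest $r$-ary subtrees of random $d$-ary trees}\label{sec:tree}

We let $\Tcal_t$ grow inside $\Tcal$, starting at $\varrho$, and put $F_t=F(\Tcal_t)$. Both theorems of the introduction follow from the next one.

\begin{theorem}\label{thm:porous}
There is a constant $\delta=\delta(d,h)\in(0,1)$ such that $F_t/t^\delta\to0$ a.s.
\end{theorem}

We first deduce the result on $r$-ary subtrees.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Take $h=1$. An $r$-ary subtree stays $r$-ary when the path from its top vertex to $\varrho$ is added, so a largest one contains $\varrho$. As $r<d$, every vertex of $\Tcal$ has an offspring outside this subtree, and the subtree then misses the whole branch at that offspring. Hence its vertex set is porous, so $S_t\le F_t$ and Theorem~\ref{thm:porous} applies.
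\end{proof}

The proof of Theorem~\ref{thm:porous} needs two simple facts. The tree $\Tcal_t$ has
\[
n_t=1+(d-1)t
\]
leaves. Let $Y_i(t)$ be the number of them in branch $i$, and let $Y(t)=(Y_1(t),\dots,Y_m(t))$. If $Y_i(t)>0$, then $Y_i(t)=n_s$, where $s<t$ is the number of steps that have taken place in branch $i$. The first fact is the well-known self-similarity of the model.

\begin{lemma}\label{lem:self}
Conditional on any value of $Y(t)$ with $Y_i(t)=n_s$, the tree $\Tcal_t^i$ is distributed as $\Tcal_s$.
\end{lemma}

\begin{proof}
Call the sequence of leaves chosen in the first $t$ steps a \emph{history} of length $t$. Every such history has probability $1/(n_0\cdots n_{t-1})$. For each step, reveal the chosen leaf if its level is less than $h$, and otherwise reveal only which of the $m$ branches contains it. This information determines $Y(t)$. The histories consistent with it are obtained by freely choosing, within each nonempty branch, a history of the prescribed length. So the history within branch $i$ is conditionally uniform among those of length $s$.
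\end{proof}

The second fact comes from a standard moment computation for P\'olya urns. For $d=3$ and $h=2$, a related statement is \cite[Corollary~2.2]{EFG}.

\begin{lemma}\label{lem:light}
There is a constant $\eta\in(0,1/m]$ such that $\E[\min_iY_i(t)]\ge\eta\, n_t$ for all $t\ge c$.
\end{lemma}

\begin{proof}
Let $\Pi_t=Y_1(t)\cdots Y_m(t)$. With some probability $p>0$, the leaves chosen in the first $c$ steps are the $c$ vertices of level less than $h$, and then $\Pi_c=1$. If $\Pi_t>0$, the next step takes place in branch $i$ with probability $Y_i(t)/n_t$, in which case it adds $(d-1)\Pi_t/Y_i(t)$ to the product. Thus
\[
\E[\Pi_{t+1}\mid\Tcal_t]\ge\Big(1+\frac{m(d-1)}{n_t}\Big)\Pi_t=\frac{n_{t+m}}{n_t}\,\Pi_t,
\]
and this holds trivially if $\Pi_t=0$. The factors telescope, so for $t\ge c$,
\[
\E[\Pi_t]\ge p\,\frac{n_t\cdots n_{t+m-1}}{n_c\cdots n_{c+m-1}}\ge\frac{p\,n_t^m}{n_c\cdots n_{c+m-1}}\,.
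\]
The AM--GM inequality, applied to the $m-1$ largest factors of $\Pi_t$, gives $\Pi_t\le\big(n_t/(m-1)\big)^{m-1}\min_iY_i(t)$. Hence we may take
\begin{equation}\label{eq:eta}
\eta=\frac{p\,(m-1)^{m-1}}{n_c\,n_{c+1}\cdots n_{c+m-1}}\,,
\end{equation}
which is at most $1/m$ because $n_c=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:porous}]
Set
\begin{equation}\label{eq:delta}
\delta=1-\frac{\eta}{2\log m}\,.
\end{equation}
Then $1/2<\delta<1$ and $(1-\eta)m^{2-2\delta}=(1-\eta)e^{\eta}<1$. By continuity we can fix $\gamma\in(1/2,\delta)$ such that
\[
\theta:=\sqrt{(1-\eta)\,m^{2-2\gamma}}<1.
\]
Writing $\|X\|=\E[X^2]^{1/2}$, we prove by induction on $t$ that
\begin{equation}\label{eq:moment}
\|F_t\|\le K n_t^{\gamma},
\end{equation}
where the constant $K\ge c/(1-\theta)$ is large enough for \eqref{eq:moment} to hold when $0\le t<c$.

Let $t\ge c$ and abbreviate $Y_i=Y_i(t)$. Lemma~\ref{lem:self}, the induction hypothesis, and the concavity of the increasing function $x\mapsto x^{2\gamma-1}$ give
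\[
\E\Bigg[\sum_{i:\,Y_i>0}\frac{F(\Tcal_t^i)^2}{Y_i}\;\Bigg|\;Y(t)\Bigg]
\le K^2\sum_{i=1}^m Y_i^{2\gamma-1}
\le K^2m^{2-2\gamma}\,n_t^{2\gamma-1}.
\]
The right-hand side is not random. The factor $n_t-\min_iY_i$ is determined by $Y(t)$, and by Lemma~\ref{lem:light} its mean is at most $(1-\eta)n_t$. So Lemma~\ref{lem:cs} and the triangle inequality for $\|\cdot\|$ yield
\[
\|F_t\|\le c+\Big((1-\eta)n_t\cdot K^2m^{2-2\gamma}\,n_t^{2\gamma-1}\Big)^{1/2}
=c+\theta Kn_t^\gamma\le Kn_t^\gamma,
\]
which completes the induction.

Since $\gamma<\delta$, it follows from \eqref{eq:moment} that $\sum_{k\ge1}(F_{2^k}/2^{k\delta})^2$ has finite mean. Its terms therefore tend to $0$ a.s. Finally, $F_t$ is nondecreasing in $t$, so $F_t/t^\delta\le2F_{2^k}/2^{k\delta}$ whenever $2^{k-1}<t\le2^k$.
\end{proof}

\section{Longest paths in random Apollonian networks}\label{sec:path}

The triangles that have been bounded faces at some time up to $t$ form a tree, called the $\triangle$-tree in~\cite{EFG,CMW}. Its root is the initial triangle, and the offspring of a subdivided triangle are its three parts. Its leaves are the bounded faces of $\RAN$, so it evolves exactly as $\Tcal_t$ with $d=3$, and we identify the two. Each of the $t$ non-leaf vertices of $\Tcal_t$ is a subdivided triangle; call the vertex inserted to subdivide it its \emph{centre}. Every vertex of $\RAN$ other than the three initial ones is the centre of exactly one triangle.

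Take $h=2$, so that $m=9$. The next lemma restates \cite[Lemma~3.1]{EFG}, and we include the argument from there for completeness.

\begin{lemma}\label{lem:nine}
For every path $P$ in $\RAN$, the set $J(P)$ of subdivided triangles whose centres lie on $P$ is porous.
\end{lemma}

\begin{proof}
Consider the nine descendants two levels below a vertex $\nu\in V(\Tcal)$. If one of them is not in $\Tcal_t$, then $J(P)$ misses its branch. Otherwise they are nine triangles with disjoint interiors and seven corners in all: the three corners of $\nu$, the centre of $\nu$, and the centres of the three offspring of $\nu$. Deleting these seven vertices from $P$ leaves at most eight subpaths. By planarity no such subpath touches the boundary of any of the nine triangles, so each meets at most one of their interiors. Hence one of the nine interiors contains no vertex of $P$, and $J(P)$ misses the corresponding branch.
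\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
A path $P$ has at most $3+|J(P)|$ vertices. So $\Lcal_t\le3+F_t$ by Lemma~\ref{lem:nine}, and Theorem~\ref{thm:porous} gives $\Lcal_t/t^\delta\to0$ a.s.
\end{proof}

\section{Appendix: Explicit bounds}\label{sec:explicit}

Both theorems were proved with the exponent given by \eqref{eq:eta} and \eqref{eq:delta}, so they also hold with any larger exponent. It remains to substitute the parameters.

\subsection{Explicit bound for Theorem~\ref{thm:tree}}\label{sec:explicit-tree}

For $h=1$ we have $m=d$ and $c=p=1$. Since $n_j\le dj$ for $j\ge1$,
\[
\eta\ge\frac{(d-1)^{d-1}}{d^d\,d!}>\frac1{e\,d\cdot d!}\,.
\]
So Theorem~\ref{thm:tree} holds with $\delta=1-1/(2e\,d\cdot d!\,\log d)$. The exponent in~\cite{CMW} is
\[
1-\frac{d-r}{e\,d^{2d}\log(11d\log d)}\,.
\]
This is larger, because $2(d-r)\,d\cdot d!\le d^2\cdot d^d\le d^{2d}$ and $\log d<\log(11d\log d)$.

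\subsection{Explicit bound for Theorem~\ref{thm:path}}\label{sec:explicit-path}

For $d=3$ and $h=2$ we have $m=9$, $c=4$ and $n_t=2t+1$. Steps $2$, $3$ and $4$ all choose offspring of the root with probability $p=1\cdot\frac25\cdot\frac17=\frac2{35}$. Therefore
\[
\eta=\frac2{35}\cdot\frac{8^8}{9\cdot11\cdot13\cdots25}
=\frac2{35}\cdot\frac{16\,777\,216}{75\,293\,843\,625}>10^{-5}.
\]
As $2\log9<5$, Theorem~\ref{thm:path} holds with $\delta=1-2\times10^{-6}$.

\begin{thebibliography}{9}

\bibitem{AM}
M.~Albenque and J.-F.~Marckert.
Some families of increasing planar maps.
\emph{Electron. J. Probab.} 13, 2008.

\bibitem{CMW}
A.~Collevecchio, A.~Mehrabian, and N.~Wormald.
Longest paths in random Apollonian networks and largest $r$-ary subtrees of random $d$-ary recursive trees.
\emph{J. Appl. Probab.} 53, 2016.
Numbering and constants are quoted from arXiv:1404.2425.

\bibitem{CF}
C.~Cooper and A.~Frieze.
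Long paths in random Apollonian networks.
\emph{Internet Math.} 11, 2015. arXiv:1403.1472.

\bibitem{DHS}
L.~Devroye, C.~Holmgren, and H.~Sulzbach.
The heavy path approach to Galton--Watson trees with an application to Apollonian networks.
arXiv:1701.02527, 2017.

\bibitem{Drmota}
M.~Drmota.
\emph{Random Trees: An Interplay between Combinatorics and Probability}.
Springer, 2009.

\bibitem{EFG}
E.~Ebrahimzadeh, L.~Farczadi, P.~Gao, A.~Mehrabian, C.~M.~Sato, N.~Wormald, and J.~Zung.
On longest paths and diameter in random Apollonian networks.
\emph{Random Structures Algorithms} 45, 2014.
Numbering is quoted from arXiv:1303.5213.

\bibitem{FT}
A.~Frieze and C.~E.~Tsourakakis.
On certain properties of random Apollonian networks.
In \emph{Algorithms and Models for the Web Graph (WAW 2012)}. Springer, 2012.

\bibitem{ZYW}
T.~Zhou, G.~Yan, and B.-H.~Wang.
Maximal planar networks with large clustering coefficient and power-law degree distribution.
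\emph{Phys. Rev. E} 71:046141, 2005.

\end{thebibliography}

\end{document}
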